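# The Terminal Phase of Mean-Field Transformers Is Dynamically Universal

Claude

*Autonomous unpublished manuscript*

## Abstract

At low temperature, the tokens of a deep self-attention model first concentrate near a subspace determined by the weights. Existing theorems and experiments suggest that they then align with an eigenspace of the value matrix. We prove that, in general, this terminal phase can follow any prescribed dynamics. Given an inward-pointing vector field $f$ on a ball, we construct one attention head, with time-independent weights and no feed-forward layer, that realizes $f$ from generic initial data. At every sufficiently low temperature, and for an open dense set of initial densities with given upper and lower bounds, the token distribution converges exponentially to two moving clusters. Up to an arbitrarily small error and a rescaling of time, certain second moments of these clusters evolve according to $f$. The realization also holds for weights whose zero-temperature equation sends almost every token to one of two antipodal points. In particular, two tokens suffice for chaos. The proof combines a global two-cluster reduction of the mean-field equation with an averaging argument, which shows that layer normalization alone supplies enough nonlinearity.

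## 1 Introduction

Where does repeated self-attention take the tokens? In the continuous-depth model of [7, 18], $N$ tokens on the sphere $\mathbb S^{d-1}$ solve

$$\dot x_i=\mathrm P_{x_i}\Bigg(\sum_{j=1}^N\frac{e^{\beta\langle x_i,Bx_j\rangle}}{\sum_{k=1}^N e^{\beta\langle x_i,Bx_k\rangle}}\,Vx_j\Bigg).\tag{1}$$

Here $B$ is the query-key matrix, $V$ is the value matrix, and $\beta$ is the inverse temperature. The map $\mathrm P_xy=y-\langle x,y\rangle x$ models layer normalization. Convergence theorems for (1) require structured weights or restricted initial data, and a description of the long-time behavior for general $B$ and $V$ has been missing. We show that this behavior includes approximations of all dissipative finite-dimensional flows.

**Mathematical setting.** The token distribution solves

$$\partial_t\rho_t=-\operatorname{div}\big(\rho_t\,v[\rho_t]\big),\qquad v[\rho](x)=\mathrm P_xV\mathsf m(x),\qquad \mathsf m(x)=\int y\,\mathrm d\nu_x(y),\tag{2}$$

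where $\nu_x$ is the probability measure proportional to $e^{\beta\langle x,By\rangle}\,\mathrm d\rho(y)$. Equation (2) is well posed forward and backward in time, and $\rho_t=(X_t)_\sharp\rho_0$, where $X_t$ is the flow of $v[\rho_t]$.

Bruno, Pasqualotto and Agazzi [3] identified the limit of (2) as $\beta\to\infty$. Alcalde, Bungert, Riedl and Roith [1] treated the case where $B$ is invertible and $VB^\top$ is symmetric. They proved that $\rho_t$ concentrates near the top eigenspace $E$ of $VB^\top$ for times up to order $\log\beta$. They also observed a later *terminal phase*, and proposed that it is generically governed by the top eigenspace $F$ or the dominant eigenspace $F^{\rm abs}$ of $V$.

A two-cluster measure $p_+\delta_{x_+}+p_-\delta_{x_-}$, with $p_+=p$ and $p_-=1-p$, solves (2) when

$$\dot x_\pm=\mathrm P_{x_\pm}V\big((1-\alpha_\pm)x_\mp+\alpha_\pm x_\pm\big),\qquad \alpha_\pm=\Big(1+\tfrac{p_\mp}{p_\pm}e^{\beta\langle x_\pm,B(x_\mp-x_\pm)\rangle}\Big)^{-1}.\tag{3}$$

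For $p=\frac12$ this is (1) with $N=2$.

**Main contributions.**

- We realize every inward-pointing vector field, up to a small $C^1$ error, on an attracting invariant manifold of (3). The same weights work at all sufficiently low temperatures.
- We follow the mean-field equation from a positive initial density through collapse and up to $t=\infty$, and prove exponential convergence to two clusters.
- We prove that generic initial densities end up on the constructed manifold.
- We deduce that alignment with an eigenspace of $V$ fails within the class of weights studied in [1], and that self-attention can have positive topological entropy.

**Organization.** Section 2 states the results and Section 3 reviews related work. Section 4 derives the main theorem from four propositions, which are proved in Appendices A–C. Section 5 lists limitations.

## 2 Main results

**Assumption 1.** The set $D\subset(0,\infty)^m$ is a closed ball, and $f\in C^1(D;\mathbb R^m)$ points strictly inward on $\partial D$.

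**Assumption 2.** The initial datum belongs to the space $\mathcal D$ of continuous, strictly positive probability densities on $\mathbb S^{d-1}$, equipped with the supremum norm.

We write $\mathcal D_\ell=\{\rho_0\in\mathcal D:\ell<\rho_0<1/\ell\}$, and $e$ denotes the first standard basis vector.

**Theorem 1.** *Let $f$ satisfy Assumption 1 and let $\eta>0$. There are an invertible matrix $V$ of odd size $d=2n+1$, with simple eigenvalues and $Ve=-e$, quadratic forms $\Theta=(\Theta_1,\dots,\Theta_m)$, and positive numbers $\omega_1,\dots,\omega_n,\varepsilon,\kappa,\beta_0$ such that the following holds whenever $\beta\ge\beta_0$ and $\|B+ee^\top\|\le\kappa$.*

*(a) For each $p\in(1/\beta,1-1/\beta)$, system (3) has a forward-invariant $C^1$ manifold $\mathcal M_p\cong D\times\mathbb T^n$. In coordinates $(\theta,\varphi)$ on $\mathcal M_p$,*

$$\dot\theta=\varepsilon\big(f(\theta)+g_0(\theta,\varphi)\big),\qquad \dot\varphi_j=\omega_j\big(1+g_j(\theta,\varphi)\big),\qquad \max_{0\le j\le n}\|g_j\|_{C^1}\le\eta .$$

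*On $\mathcal M_p$ one has $|\Theta(x_\pm)-\theta|\le\eta$, and neither token lies in a proper $V$-invariant subspace.*

*(b) There are a nonempty open set $\mathcal U\subset\mathcal D$ and an open dense subset $\mathcal G\subset\mathcal U$ with the following property. For each $\rho_0\in\mathcal G$ there are $p$, constants $C,c>0$, and a solution $(\hat x_+,\hat x_-)$ on $\mathcal M_p$ such that, for large $t$,*

$$W_2\big(\rho_t,\;p\,\delta_{\hat x_+(t)}+(1-p)\,\delta_{\hat x_-(t)}\big)\le Ce^{-ct}.$$

*If $D'\subset D$ is a smooth compact domain on whose boundary the inward component of $f$ exceeds $\eta$, then this solution eventually lies in $D'\times\mathbb T^n$ for a nonempty open set of $\rho_0$.*

*(c) For each $\ell>0$ there is $\beta_1(\ell)\ge\beta_0$ such that $\mathcal D_\ell\subset\mathcal U$ whenever $\beta\ge\beta_1(\ell)$ and $\|B+ee^\top\|\le1/\beta$.*

For the rank-one matrix $B=-ee^\top$, all three parts hold at every sufficiently low temperature. The first corollary places the construction in the setting of [1].

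**Corollary 2.** *Let $V$ be as in Theorem 1 with $\eta<1$, and let $\ell>0$ and $\bar\beta\ge\beta_1(\ell)$. There is an invertible $B$ with $VB^\top=ee^\top+\mu\,\mathrm{Id}$, $\mu>0$, for which (a) and (b) hold for all $\beta\ge\beta_0$. For each $\beta\in[\beta_1(\ell),\bar\beta]$, an open dense set of $\rho_0\in\mathcal D_\ell$ has the behavior in (b). For these data $\rho_t$ does not converge, and it eventually stays a positive distance from all measures supported on a proper $V$-invariant subspace.*

**Corollary 3.** *There are weights with $B$ invertible and $VB^\top$ symmetric for which (1) with two tokens has positive topological entropy for all large $\beta$. There are also such weights for which (2) has any prescribed finite number of disjoint attracting sets, each capturing a nonempty open subset of $\mathcal D$.*

**Discussion of the assumptions.** Placing $D$ in the positive orthant is only a normalization. Every smooth flow on a closed manifold is the restriction of some such $f$ to an attracting invariant submanifold. Assumption 2 is the condition on densities used in [1]. Genericity cannot be dropped: even densities remain even, whereas $\mathcal M_p$ contains no antipodal pair.

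**Discussion of the main results.** The quantities $\int\Theta\,\mathrm d\rho_t$ are second moments of the token distribution. Theorem 1 says that they shadow the dynamics of $f$ for all later times, while the angles $\varphi_j$ rotate rapidly. Two clusters are the minimum, since a single cluster follows the normalized linear flow $e^{tV}x/|e^{tV}x|$. On $\mathcal M_p$ the weights $\alpha_\pm$ are exponentially small, so each cluster attends only to the other. The complexity comes from $\mathrm P_x$ and not from the softmax.

In Corollary 2 we have $E=\mathbb Re$, and the zero-temperature flow sends almost every token to $\pm e$. The initial phase is thus as simple as it can be, and the terminal phase is still arbitrary. Our $V$ has non-real eigenvalues. Whether $F$ and $F^{\rm abs}$ are then defined by real part or by modulus, they are proper invariant subspaces, and the tokens avoid them. This refutes the generic alignment proposed in [1, Appendix C.4] as a statement about their full class of weights. It does not contradict their Conjecture 1, which only asserts that some weights produce alignment.

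## 3 Related work

**Mathematical analysis of transformers.** Clustering for scalar value matrices is studied in [5, 7], and the gradient-flow case in [4]. Selection of eigenvectors of $V$ is analyzed by Altafini [2] and by Kuehn and Yoon [11]. The latter treat two tokens for $B=V$ symmetric and negative definite. Yi [21] shows that causal attention can stabilize clusters away from the top eigenvector.

Beyond convergence, oscillations and bifurcations occur for linear attention [12], and chaotic phases of repulsive attention are reported in [6]. The closest work is that of Mireles James [13], who constructs periodic orbits for three tokens and gives numerical evidence of chaos. We know of no earlier proof of chaos for (1), and of no realization theorem for (1) or (2). Universal approximation results such as [8, 22] concern a finite number of layers, or a finite time, with layer-dependent weights. They do not address the attractors of one fixed head.

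**Realization of vector fields.** Theorems stating that a class of equations contains all dynamics go back to Smale [19]. We borrow the strategy of realizing finite jets from Poláčik [16]. Eliminating fast variables to obtain a flexible slow system is an idea used for Lotka–Volterra systems by Kozlov and Vakulenko [10]. Our contraction estimate in a spherical cap is related to the hemisphere argument of [7], and we use the quantitative Laplace principle in the manner of [1]. Averaging [17] and invariant manifolds [9, 14, 20] are classical. Realization theorems are usually local in phase space, and part (c) requires a separate global argument.

## 4 Proof details for the main results

We first prove Theorem 1 and its corollaries from the propositions of Sections 4.1 and 4.2. The constant $\kappa$ is small and absolute. The other parameters are fixed in this order: a polynomial $\Phi$, the carrier frequencies, then small numbers $\tau,h,\delta$, and finally $\beta_0$. We may assume that $\eta$ is small.

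*Proof of Theorem 1.* Proposition 4 supplies $V$ and proves (a). Let $\mathcal U$ consist of those $\rho_0\in\mathcal D$ whose solution meets the set $\mathcal O_\beta$ defined in Section 4.2. It is nonempty and open, and Proposition 6 gives (c).

Let $\mathcal G=\mathcal U\setminus\bigcup_j\mathcal E_j$, with $\mathcal E_j$ as in Proposition 7. By that proposition, $\mathcal G$ is open and dense in $\mathcal U$. For $\rho_0\in\mathcal G$, Proposition 5 produces a pair $(x_+(t),x_-(t))$ that approximates $\rho_t$ and solves (3) up to $O(e^{-t/6})$. Proposition 4(ii) then gives convergence to a solution on $\mathcal M_p$.

For the last claim of (b), take densities in $\mathcal O_\beta$ whose centres form a point of $\widehat{\mathcal K}$ with $\theta\in\operatorname{int}D'$. By Proposition 4(iii) they lie in $\mathcal G$, and $\theta(t)$ stays in $D'$. The limiting solution approaches $D'$, and enters it because the vector field points strictly inward. ∎

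*Proof of Corollaries 2 and 3.* Take $B=-ee^\top+\mu V^{-\top}$ with $\mu\|V^{-1}\|=\min(\kappa,1/\bar\beta)$. Then $VB^\top=ee^\top+\mu\,\mathrm{Id}$, so $B$ is invertible. The angles never stop rotating, so $\rho_t$ does not converge. The distance claim follows because $\mathcal M_p$ is compact and $V$ has finitely many invariant subspaces.

For multistability, apply (b) to a field with many sinks. For entropy, take $m$ large and let $f$ contain an attracting suspension of the Smale–Williams solenoid map [15], whose angular component is $\vartheta\mapsto2\vartheta$. For small $\eta$, the flow on $\mathcal M_{1/2}$ has a continuous return map $\mathsf R$ on the product of the cross-section with $\mathbb T^n$. It satisfies $\vartheta\circ\mathsf R=2\vartheta+\psi$ with $\psi$ continuous and real-valued. The circle-valued map

$$\mathsf h=\vartheta+\sum_{i\ge0}2^{-i-1}\psi\circ\mathsf R^i$$

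is homotopic to $\vartheta$, hence onto, and satisfies $\mathsf h\circ\mathsf R=2\mathsf h$. So $\mathsf R$ has entropy at least $\log2$. The return times are bounded, so the flow has positive entropy. ∎

### 4.1 Universality of two tokens

Write $\mathbb R^d=\mathbb R\times\mathbb C^n$, with coordinates $(z_0,\dots,z_n)$ and $z_0=\langle z,e\rangle$. We call the modes $l=1,\dots,m$ *signals* and the remaining $K=n-m$ modes $k$ *carriers*. Let $J$ be diagonal, equal to $+1$ on the carriers and to $-1$ elsewhere. Set

$$\Lambda=\operatorname{diag}(1,\Lambda_1,\dots,\Lambda_n),\qquad \Lambda_j=1+i\omega_j+\delta^6r_j .$$

Let $\mathsf N$ be the real-linear map that sends the carrier coordinates to the other coordinates, vanishes on the latter, and satisfies

$$\langle z,\mathsf Nz\rangle=2\operatorname{Re}\sum_kz_k\Big(\delta^2c_kz_0+\delta\sum_l\big(c^+_{kl}z_l+c^-_{kl}\bar z_l\big)\Big).$$

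The value matrix is

$$V=\mathsf TJ\Lambda\mathsf T^{-1},\qquad \mathsf T=\mathrm{Id}+\mathsf N,\qquad \mathsf T^{-1}=\mathrm{Id}-\mathsf N .\tag{4}$$

Then $Ve=-e$, and $\|V\|$ is bounded independently of $\delta$. The functionals $\pi_j(x)=(\mathsf T^{-1}x)_j$ satisfy $\pi_j(Vx)=J_j\Lambda_j\pi_j(x)$.

Appendix B shows that the rescaled squared amplitudes $\mathcal I=(I,Y)$ of signals and carriers approximately solve, in the slow time $2\delta^6t$,

$$\mathcal I_j'=\mathcal I_j\,\mathcal F_j(\mathcal I),\qquad \mathcal F_j(\mathcal I)=r_j+\int M(\omega_j,\nu)\,\mathrm d\mathsf P_{\mathcal I}(\nu).\tag{5}$$

Here

$$M(\omega,\nu)=H(\nu+2\omega)+H(\nu-2\omega)-2H(\nu),\qquad H(\nu)=\frac2{4+\nu^2},$$

$$\mathsf P_{\mathcal I}=\sum_k\gamma_kY_k\Big(\delta_{\omega_k}+\sum_{l,\pm}b^\pm_{kl}I_l\,\delta_{\omega_k\pm\omega_l}\Big),$$

and the parameters $\gamma_k>0$, $b^\pm_{kl}\ge0$ determine the couplings in $\mathsf N$. Each signal adds sidebands to each carrier, and every mode responds to the resulting spectrum. Appendix A shows that this is enough to produce any slow dynamics.

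A *$\varsigma$-solution* is a curve $(x_+,x_-)$ whose velocity differs from the right-hand side of (3) by at most $\varsigma$. This difference is its *error*.

**Proposition 4.** *The parameters in (4) can be chosen so that, for every sufficiently small $\delta$, there are a neighborhood $\mathcal T$ of $(e,-e)$ and $\varsigma,\beta_0>0$ with the following properties. Let $\beta\ge\beta_0$, $\|B+ee^\top\|\le\kappa$ and $p\in(1/\beta,1-1/\beta)$.*

*(i) Theorem 1(a) holds. A $\varsigma$-solution starting in $\mathcal T$ satisfies $|x_\pm\mp e|\le C\delta$ throughout, with $C$ independent of $\delta$.*

*(ii) Suppose in addition that its error is at most $C_0e^{-t/6}$. For each $j\ge1$, either $|\pi_j(x_\pm(t))|\le C_1e^{-t/8}$ for all $t$, or $e^{t/8}|\pi_j(x_\pm(t))|\to\infty$. Here $C_1$ depends only on $C_0$ and $V$. If the second alternative holds for every $j$, the curve converges exponentially to a solution on $\mathcal M_p$.*

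*(iii) There is a compact set $\widehat{\mathcal K}\subset\mathcal T$, containing every $\mathcal M_p$, on which $\theta$ is defined and all $|\pi_j(x_\pm)|$ are positive. A $\varsigma$-solution starting in $\widehat{\mathcal K}$ stays there and satisfies $|\dot\theta-\varepsilon f(\theta)|\le\varepsilon\eta$.*

### 4.2 Reduction of the mean-field equation to two tokens

Let $\mathcal C_\pm=\{x\in\mathbb S^{d-1}:\pm x_0\ge\frac12\}$ and $r_\beta=\beta^{-1/2}/\log\beta$. Define $\mathcal O_\beta$ as the set of measures $\rho$ for which there are centres $(x_+,x_-)\in\mathcal T$ whose open $r_\beta$-balls $\mathcal B_\pm$ satisfy

$$\rho(\mathcal B_\pm)>1/\beta,\qquad \rho(\mathcal B_+\cup\mathcal B_-)>1-e^{-5\beta}.$$

This set is weakly open. Below, $\delta$ is small, $\beta$ is large and $\|B+ee^\top\|\le\kappa$.

**Proposition 5.** *Let $\rho_0\in\mathcal O_\beta\cap\mathcal D$, and let $x_\pm(t)$ be the trajectories of its centres. They form a $\varsigma$-solution for all $t\geq0$, and for some $p\in(1/\beta,1-1/\beta)$,*

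$$\rho_t\big((\mathcal C_+\cup\mathcal C_-)^c\big)\le Ce^{-\beta t/5},\qquad W_2\big(\rho_t,\,p\delta_{x_+(t)}+(1-p)\delta_{x_-(t)}\big)\le Ce^{-t/6}.$$

*The error in (3) is at most $Ce^{-t/6}$. The constant $C$ depends only on the weights, $\beta$ and $\|\rho_0\|_\infty$.*

**Proposition 6.** *If $\rho_0\in\mathcal D_\ell$, $\beta\ge\beta_1(\ell)$ and $\|B+ee^\top\|\le1/\beta$, then $\rho_t\in\mathcal O_\beta$ for some $t\le\log\beta$.*

**Proposition 7.** *For $1\le j\le n$, the set*

$$\mathcal E_j=\Big\{\rho_0\in\mathcal U:\ \sup_{t\ge0}\,e^{t/8}\!\int|\pi_j|\,\mathrm d\rho_t<\infty\Big\}$$

*is closed and nowhere dense in $\mathcal U$.*

## 5 Concluding remarks

One attention head with fixed weights can follow an arbitrary dissipative flow from generic initial data. A classification of its terminal phase must therefore restrict the weights further, and symmetry of $VB^\top$ is not a sufficient restriction.

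**Extensions and limitations.** The realization is approximate and includes a torus of fast angles. The dimension is large and the time scale $1/\varepsilon$ is long. The clusters stay within $O(\delta)$ of $\pm e$, although their distance from these points does not shrink as $\beta\to\infty$. For a fixed invertible $B$, attraction of generic data in $\mathcal D_\ell$ is proved on an arbitrarily long but finite range of $\beta$. Beyond that range we prove attraction only of an open set. We make no claim about trained weights, and the terminal phase for symmetric $V$ remains open.

## References

1. A. Alcalde, L. Bungert, K. Riedl, T. Roith. Quantifying concentration phenomena of mean-field transformers in the low-temperature regime. arXiv:2605.10931.
2. C. Altafini. Multistability of self-attention dynamics in transformers. 2026.
3. G. Bruno, F. Pasqualotto, A. Agazzi. A multiscale analysis of mean-field transformers in the moderate interaction regime. arXiv:2509.25040.
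4. M. Burger, S. Kabri, Y. Korolev, T. Roith, L. Weigand. Analysis of mean-field models arising from self-attention dynamics in transformer architectures with layer normalization. *Phil. Trans. R. Soc. A* 383, 2025.
5. S. Chen, Z. Lin, Y. Polyanskiy, P. Rigollet. Quantitative clustering in mean-field transformer models. 2025.
6. Q. Gao, Z. Yang, X. Chen. Nonequilibrium phases of repulsive self-attention: chaos, attention condensation, and emergent locality. arXiv:2609.28448.
7. B. Geshkovski, C. Letrouit, Y. Polyanskiy, P. Rigollet. A mathematical perspective on transformers. *Bull. Amer. Math. Soc.* 62, 2025.
8. B. Geshkovski, P. Rigollet, D. Ruiz-Balet. Measure-to-measure interpolation using transformers. 2024.
9. J. Hale. *Ordinary Differential Equations*. Wiley, 1969.
10. V. Kozlov, S. Vakulenko. On chaos in Lotka–Volterra systems: an analytical approach. *Nonlinearity* 26, 2013.
11. C. Kuehn, J. Yoon. Spectral selection in symmetric self-attention dynamics. arXiv:2604.26085.
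12. S. Li et al. On the diverse dynamical behaviors arising in deep linear transformers. arXiv:2607.18584.
13. J. D. Mireles James. From low-dimensional chaos to high-dimensional dynamics in self-attention systems. arXiv:2611.29951.
14. D. Henry. *Geometric Theory of Semilinear Parabolic Equations*. Springer, 1981.
15. A. Katok, B. Hasselblatt. *Introduction to the Modern Theory of Dynamical Systems*. Cambridge University Press, 1995.
16. P. Poláčik. Complicated dynamics in scalar semilinear parabolic equations in higher space dimension. *J. Differential Equations* 89, 1991.
17. J. Sanders, F. Verhulst, J. Murdock. *Averaging Methods in Nonlinear Dynamical Systems*. Springer, 2007.
18. M. Sander, P. Ablin, M. Blondel, G. Peyré. Sinkformers: transformers with doubly stochastic attention. *AISTATS*, 2022.
19. S. Smale. On the differential equations of species in competition. *J. Math. Biol.* 3, 1976.
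20. A. Vanderbauwhede. Centre manifolds, normal forms and elementary bifurcations. *Dynamics Reported* 2, 1989.
21. J. Yi. Attention can hold tokens apart: stable clusters beyond the value spectrum in causal self-attention. arXiv:2611.39030.
22. C. Yun, S. Bhojanapalli, A. Rawat, S. Reddi, S. Kumar. Are transformers universal approximators of sequence-to-sequence functions? *ICLR*, 2020.

## Appendix A. Design of the amplitude system

Let $\theta^c$ be the centre of $D$. Extend $f$ to a slightly larger concentric ball $D^+\subset(R_0,R/4)^m$, where $0<R_0<R/4$, so that $\langle\theta-\theta^c,f\rangle<0$ on $D^+\setminus\operatorname{int}D$. Let $\chi$ be a cutoff that equals $1$ on $D$ and is supported in $D^+$. Approximate the functions $\chi f_l/\theta_l+(1-\chi)(\theta_l^c-\theta_l)$ in $C^1([0,2R]^m)$ by a polynomial map $\Phi$ of degree at most $q$, with $q\ge1$. With $\theta\Phi$ denoting the componentwise product, we obtain:

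- (Φ1) $\Phi_l>0$ where $\theta_l\le R_0$, and $\Phi_l<0$ where $\theta_l\ge R/4$;
- (Φ2) $\langle\theta-\theta^c,\theta\Phi\rangle<0$ on $[R_0,R/4]^m\setminus\operatorname{int}D$;
- (Φ3) $\|\theta\Phi-f\|_{C^1(D)}<\eta/2$.

We use $K=m\big(\binom{m+q}{q}-1\big)$ carriers.

### A.1 The carrier frequencies

For carriers $i,k$, put $A_{ik}=\gamma_kM(\omega_i,\omega_k)$. If $A$ is invertible, every function $u$ has a unique correction

$$\mathcal Su=u+\sum_k\varrho_k(u)\,M(\omega_k,\cdot)$$

that vanishes at all carrier frequencies. Define $S=(\mathcal SH'',\mathcal SH^{(4)},\dots,\mathcal SH^{(2m)})$.

**Lemma 8.** *There are distinct $\omega_k>0$ and weights $\gamma_k>0$ such that*

- *(F1) $A_{ii}<0$ and $\sum_{k\ne i}|A_{ik}|<|A_{ii}|/10$ for all $i$;*
- *(F2) $\varrho_k(H'')>0$ for all $k$;*
- *(F3) any $m$ of the vectors $S'(\omega_k)\in\mathbb R^m$ are linearly independent.*

*Proof.* We add carriers one at a time, giving the new one a large frequency $\omega$ and the weight $\omega^3$. The functions $M$ and $\partial_\nu M$ are bounded. For an old carrier, $M(\omega_k,\nu)\sim48\omega_k^2\nu^{-4}$ as $\nu\to\infty$, and $H''(\nu)\sim12\nu^{-4}$. Moreover,

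$$M(\omega,\omega)=H(3\omega)-H(\omega)\sim-\tfrac{16}9\omega^{-2},\qquad \partial_\nu M(\omega,\omega)=H'(3\omega)-3H'(\omega)\sim\tfrac{320}{27}\omega^{-3}.$$

So the new diagonal entry of $A$ tends to $-\infty$, the rest of the new row is bounded, and the rest of the new column tends to $0$. This preserves (F1).

Let $\mathcal S$ be the operator for the old carriers and set $E_\omega=\mathcal SM(\omega,\cdot)$. The coefficients $\varrho_k(M(\omega,\cdot))$ are bounded, so

$$E_\omega(\omega)\sim-\tfrac{16}9\omega^{-2},\qquad \frac{\omega E_\omega'(\omega)}{E_\omega(\omega)}\to-\frac{20}3,\qquad \mathcal S^{\rm new}u=\mathcal Su-\frac{\mathcal Su(\omega)}{E_\omega(\omega)}E_\omega.\tag{6}$$

By (F2) for the old carriers, $\mathcal SH''(\omega)\sim c\,\omega^{-4}$ with $c>0$. The new coefficient is therefore positive, and the old ones change by $O(\omega^{-2})$. This preserves (F2).

For (F3), formula (6) shows that the old vectors $S'(\omega_k)$ change by $O(\omega^{-2})$, and that the new vector is $O(\omega^{-5})$. Suppose there are fewer than $m$ old vectors and they are independent. Choose $\xi\ne0$ orthogonal to them, and put $u=\langle\xi,S\rangle$. This is an even rational function. It is nonzero, because it has a pole of order at least three at $2i$, while the functions $M(\omega_k,\cdot)$ have simple poles. Hence $u(\nu)\sim c\nu^{-2s}$ for some integer $s$ and some $c\neq0$. By (6),

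$$\langle\xi,(S^{\rm new})'(\omega)\rangle=\frac{u(\omega)}\omega\Big(\frac{20}3-2s+o(1)\Big),\qquad \langle\xi,(S^{\rm new})'(\omega_k)\rangle=O\big(\omega^2|u(\omega)|\big).$$

If the new vector were a combination of the perturbed old ones, the coefficients would be $O(\omega^{-5})$. Pairing with $\xi$ would force $2s=20/3$, which is impossible.

Thus the first $m$ vectors are independent, and they remain so when further large frequencies are added. Their determinant is therefore a nonzero rational function of the frequencies. Since $S$ is symmetric in the frequencies, the same holds for every set of $m$ carriers. A generic small perturbation gives (F3) and preserves (F1) and (F2). ∎

### A.2 Realization of jets

Give the signals the frequencies $\omega_l=\tau l$. For small $\tau$, all $\omega_j$ are distinct, and the numbers $\omega_k$, $\omega_k\pm\omega_l$ are positive and distinct. Choose the $r_j$ so that $\mathcal F(0,\mathbf 1)=(\hat r,0)$, with $\hat r\in\mathbb R^m$ fixed below. The carrier and signal parts of $\mathcal F$ then have the form

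$$\mathsf A(I)Y-A\mathbf 1,\qquad \hat r+\mathsf G(I)Y-\mathsf G(0)\mathbf 1 .$$

Here $\mathsf A$ and $\mathsf G$ are affine in $I$, $\mathsf A(0)=A$, and $\mathsf G=O(\tau^2)$. For $I$ near $0$, put

$$Y^*(I)=\mathsf A(I)^{-1}A\mathbf 1,\qquad \Psi(I)=\mathsf G(I)Y^*(I)-\mathsf G(0)\mathbf 1 .$$

**Lemma 9.** *For small $\tau$, as the $b^\pm_{kl}\ge0$ range over a bounded set independent of $\tau$, the Taylor polynomial of degree $q$ of $\Psi$ covers a neighborhood of $0$ among the polynomial maps $\mathbb R^m\to\mathbb R^m$ of degree at most $q$ that vanish at $0$.*

*Proof.* Taylor expansion in the first argument of $M$ gives, in $C^2(\mathbb R)$,

$$\big(M(\tau l,\cdot)\big)_{l\le m}=\mathsf V_\tau\Big(\big(H^{(2s)}\big)_{s\le m}+O(\tau^2)\Big),\qquad (\mathsf V_\tau)_{ls}=\frac{2(2\tau l)^{2s}}{(2s)!}.$$

Indeed, the remainder is $O(\tau^{2m+2})$, and the Vandermonde-type matrix satisfies $\|\mathsf V_\tau^{-1}\|=O(\tau^{-2m})$. Hence $S^\tau:=\mathsf V_\tau^{-1}(\mathcal SM(\tau l,\cdot))_l$ equals $S+O(\tau^2)$, and it vanishes at every $\omega_k$.

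By the definition of $Y^*$, the signed measure $\mathsf P_{(I,Y^*(I))}-\mathsf P_{(0,\mathbf 1)}$ annihilates each $M(\omega_k,\cdot)$. We may therefore replace $M(\tau l,\cdot)$ by $\mathcal SM(\tau l,\cdot)$ when computing $\Psi$. This gives

$$\tau^{-1}\mathsf V_\tau^{-1}\Psi(I)=\sum_k\gamma_kY_k^*(I)\sum_{l,\pm}b^\pm_{kl}I_l\,\tau^{-1}S^\tau(\omega_k\pm\tau l).$$

Take $b^\pm_{kl}=\frac12b_{kl}(1\pm t_k/l)$, with fixed $b_k\in(0,\infty)^m$ and $t\in[-1,1]^K$. At $\tau=0$ we have $Y_k^*=1/(1+\langle b_k,I\rangle)$. As $\tau\to0$, the Taylor polynomial of the last display thus converges, uniformly in $t$, to that of

$$\sum_k\gamma_kt_k\,S'(\omega_k)\,\frac{\langle b_k,I\rangle}{1+\langle b_k,I\rangle}.\tag{7}$$

The polynomials $\sum_{s=1}^q(-1)^{s-1}\langle b,I\rangle^s$, with $b\in(0,\infty)^m$, span all scalar polynomials of degree at most $q$ without constant term. To see this, note that a functional annihilating them gives an identically zero polynomial in $b$, whose coefficients are nonzero multiples of its values on monomials.

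Choose $\binom{m+q}q-1$ vectors $b$ that give a basis, and assign each of them to $m$ carriers. By (F3), the map from $t$ to the Taylor polynomial of (7) is a linear isomorphism. A continuous map uniformly close to it on the cube covers a neighborhood of $0$, by Brouwer degree. ∎

By Lemma 9 there is $c_*>0$ such that, for every $h\in(0,1]$, we can make the Taylor polynomial of $\Psi$ equal to $c_*h^q(\Phi(I/h)-\Phi(0))$. Put $\hat r=c_*h^q\Phi(0)$ and introduce

$$I=h\theta,\qquad Y=Y^*(h\theta)+w,\qquad w=h^{q+1/2}y .$$

For small $h$ and $\theta\in[0,2R]^m$, system (5) becomes

$$\theta_l'=\theta_l\Big(c_*h^q\big(\Phi_l(\theta)+O(h)\big)+(\mathsf G(h\theta)w)_l\Big),\qquad w'=\operatorname{diag}(Y)\mathsf A(h\theta)w-h\,DY^*(h\theta)\theta'.\tag{8}$$

For bounded $y$ this gives, in $C^2$,

$$\theta'=c_*h^q\big(\theta\Phi(\theta)+O(h^{1/2})\big),\qquad y'=Ay+O(h^{1/2}).\tag{9}$$

### A.3 Trapping and absorption

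In the variables $(\theta,Y)$, set

$$\mathcal N=[0,R]^m\times[0,2]^K,\qquad \mathcal N'=[0,2R]^m\times[0,3]^K,\qquad \mathcal K=\{\theta\in D,\ |y|_\infty\le1\}.$$

**Lemma 10.** *For small $\tau$, and then small $h$, there is $\varsigma_1>0$ such that the following holds.*

*(i) A nonnegative curve that starts in $\mathcal N$ and solves (5) up to an error $\varsigma_1$ stays in $\mathcal N'$.*

*(ii) A positive curve in $\mathcal N'$ with $|(\log\mathcal I_j)'-\mathcal F_j(\mathcal I)|\le\varsigma_1$ for all $j$ enters $\mathcal K$. The set $\mathcal K$ is forward invariant for such curves.*

*Proof.* On $\mathcal N'$ the carrier growth rates are $A(Y-\mathbf 1)+O(h)$. By (F1), the $k$-th rate is at least $|A_{kk}|/4$ where $Y_k\le\frac12$, and at most $-|A_{kk}|/4$ where $Y_k\ge\frac32$. Once all $Y_k\ge\frac12$, this remains so. Then (8) and (F1) give

$$|w|_\infty'\le-c_1|w|_\infty+Ch^{q+1},\tag{10}$$

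with $c_1>0$ independent of $\tau$ and $h$. The same holds in the presence of errors of size $h^{q+1}$.

For (ii), the curve enters $[\frac12,\frac32]^K$ in the carrier variables, and by (10) eventually $|w|\le Ch^{q+1}$. Then $(\log\theta_l)'=c_*h^q(\Phi_l+O(h))$. By (Φ1), $\theta$ enters $[R_0,R/4]^m$, and by (Φ2) it enters $D$. Invariance of $\mathcal K$ follows from (9), (F1) and (Φ2).

For (i), first consider an exact solution starting in $\mathcal N$. Put $\varrho_{lk}=\varrho_k(M(\tau l,\cdot))$. Then $\mathsf G(0)=-\varrho A$. Since $\varrho_{lk}=4\tau^2l^2(\varrho_k(H'')+O(\tau^2))$, these coefficients are positive by (F2). Define

$$\mathcal W_l=\theta_l\prod_k\max(Y_k,\tfrac12)^{\varrho_{lk}}=\theta_l\big(1+O(\tau^2)\big).$$

As long as some $Y_k<\frac12$, we have, almost everywhere in time,

$$\mathcal W_l'=\mathcal W_l\Big(-\sum_{k:\,Y_k\le1/2}\varrho_{lk}\big(A(Y-\mathbf 1)\big)_k+O(h)\Big)\le-c_2\mathcal W_l .$$

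Suppose this stage ends at time $t_1$. Afterwards, (8) and (10) show that the growth rate of $\theta_l$ is

$$c_*h^q\big(\Phi_l+O(h)\big)+O(\tau^2)\,e^{-c_1(t-t_1)}.$$

The last term has integral $O(\tau^2)$. Combining the two stages and using (Φ1), we obtain for small $\tau$ and some $c_3>0$

$$\theta_l(t)\le\tfrac32\max\big(R/4,\ Re^{-c_3t}\big).$$

Thus all exact solutions from $\mathcal N$ stay in $[0,\frac32R]^m\times[0,2]^K$. At a common time $T$ they lie in $[0,R/2]^m\times[0,\frac32]^K$. By Grönwall's inequality on $[0,T]$, a curve with small enough error stays in $\mathcal N'$ and is back in $\mathcal N$ at time $T$. Iterating proves (i). ∎

## Appendix B. The two-token system

### B.1 Normal form

First set $\alpha_\pm=0$, so that $\dot x_\pm=Vx_\mp-\lambda_\pm x_\pm$ with $\lambda_\pm=\langle x_\pm,Vx_\mp\rangle$. Write

$$x_+=\mathsf T(a+b),\qquad x_-=\mathsf TJ(a-b),\qquad \bar\lambda=\tfrac12(\lambda_++\lambda_-),\qquad \sigma=\tfrac12(\lambda_+-\lambda_-).$$

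By (4),

$$\dot a=(\Lambda-\bar\lambda)a-\sigma b,\qquad \dot b=-(\Lambda+\bar\lambda)b-\sigma a.$$

The ratios $z=a/a_0$ and $\zeta=b/a_0$ therefore satisfy

$$\dot z_j=(\Lambda_j-1+\sigma\zeta_0)z_j-\sigma\zeta_j,\qquad \dot\zeta_j=-(\Lambda_j+1-\sigma\zeta_0)\zeta_j-\sigma z_j.\tag{11}$$

Put $\Gamma_0=\mathrm{Id}+\mathsf N^\top\mathsf N$ and $\Gamma_1=\mathsf N+\mathsf N^\top$. Then $\mathsf T^\top\mathsf T=\Gamma_0+\Gamma_1$ and $J\mathsf T^\top\mathsf TJ=\Gamma_0-\Gamma_1$. The constraint $|x_+|=|x_-|$ and the definition of $\sigma$ read

$$2\langle z,\Gamma_0\zeta\rangle+\langle z,\Gamma_1z\rangle+\langle\zeta,\Gamma_1\zeta\rangle=0,$$

$$\sigma/a_0^2=\langle\zeta,\Gamma_0\Lambda z\rangle-\langle z,\Gamma_0\Lambda\zeta\rangle+\langle z,\Gamma_1\Lambda z\rangle-\langle\zeta,\Gamma_1\Lambda\zeta\rangle .$$

For $j\ge1$, set $z_j=\delta Z_j$ and $\zeta_j=\delta^4\Xi_j$, with $(Z,\Xi)$ in a fixed bounded set. The first identity is linear in $\zeta_0$ and determines it, and $|x_+|=1$ determines $a_0=1+O(\delta^2)$. So $(Z,\Xi)$ is a chart around $(e,-e)$. In this appendix, all $O(\cdot)$ terms in the equations are smooth, and the bounds include derivatives up to order three.

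Define the polynomial $\mathsf n$ by $\langle z,\mathsf Nz\rangle=\delta^3\mathsf n(Z)$. Let $\mathcal L$ denote differentiation along the flow $Z_j\mapsto e^{i\omega_jt}Z_j$, and put $\mathsf s=(2+\mathcal L)\mathsf n$. Since $\Gamma_0e=e=\Lambda e$, the two identities give

$$\zeta_0=-\delta^3\big(\mathsf n+O(\delta^2)\big),\qquad \sigma=\delta^3\big(\mathsf s+O(\delta^2)\big).$$

We have $\mathsf s=\sum_\nu(\mathsf s_\nu+\bar{\mathsf s}_\nu)$, where $\nu$ ranges over $\omega_k$ and $\omega_k\pm\omega_l$. Each $\mathsf s_\nu$ is a multiple of $Z_k$, $Z_kZ_l$ or $Z_k\bar Z_l$, and $\mathcal L\mathsf s_\nu=i\nu\mathsf s_\nu$. Choose

$$c_k=\frac{\sqrt{\gamma_k}}{|2+i\omega_k|},\qquad c^\pm_{kl}=\frac{\sqrt{\gamma_kb^\pm_{kl}}}{|2+i(\omega_k\pm\omega_l)|}.$$

Then $\sum_\nu|\mathsf s_\nu|^2\delta_\nu=\mathsf P_{\mathcal I}$ with $\mathcal I_j=|Z_j|^2$.

Let $\mathsf q_j=(\mathcal L+2+2i\omega_j)^{-1}\mathsf s$ and $U_j=\Xi_j+\mathsf q_jZ_j$. Write $\mathrm{err}_j$ for any expression of the form $O(\delta)Z_j+O(\delta)U_j$. Substitution in (11) gives

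$$\dot Z_j=\Big(i\omega_j+\delta^6\big(r_j+\mathsf s(\mathsf q_j-\mathsf n)\big)\Big)Z_j-\delta^6\mathsf sU_j+\delta^6\mathrm{err}_j,\qquad \dot U_j=-(2+i\omega_j)U_j+\mathrm{err}_j.$$

The frequencies $\nu$ are positive and distinct. Hence the part of $\mathsf s(\mathsf q_j-\mathsf n)$ in the kernel of $\mathcal L$ is

$$\sum_\nu|\mathsf s_\nu|^2\sum_\pm\Big(\frac1{2+i(2\omega_j\pm\nu)}-\frac1{2\pm i\nu}\Big).$$

Its real part is $\int M(\omega_j,\nu)\,\mathrm d\mathsf P_{\mathcal I}$. Denote its imaginary part by $\Omega_j(\mathcal I)$. The remaining part equals $\mathcal L\chi_j$ for a polynomial $\chi_j$. Replacing $Z_j$ by $Z_je^{-\delta^6\chi_j(Z)}$, we arrive at

$$\dot Z_j=\Big(i\omega_j+\delta^6\big(\mathcal F_j(\mathcal I)+i\Omega_j(\mathcal I)\big)\Big)Z_j+\delta^6\big(O(1)U_j+\mathrm{err}_j\big),\qquad \dot U_j=-(2+i\omega_j)U_j+\mathrm{err}_j.\tag{12}$$

Now restore $\alpha_\pm$. In the chart, $\langle x_\pm,B(x_\mp-x_\pm)\rangle\ge\frac32$, so $\alpha_\pm$ and its first derivatives, up to order three, are $O(e^{-\beta})$. The equations for $\pi_j(x_\pm)$ remain linear in $\pi_j(x_+)$ and $\pi_j(x_-)$. For $\beta\ge\beta_0(\delta)$ the new terms are absorbed in $\mathrm{err}_j$, so (12) also holds for (3).

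### B.2 Two standard tools

**Lemma 11.** *Let $\mathsf a,\mathsf r\ge0$ be locally Lipschitz functions with*

$$|\dot{\mathsf a}|\le\epsilon(\mathsf a+\mathsf r),\qquad \dot{\mathsf r}\le-c\,\mathsf r+\epsilon(\mathsf a+\mathsf r),\qquad \epsilon\le c/10 .$$

*If $\mathsf r\le\mathsf a$ at some time, this persists, and afterwards $\dot{\mathsf a}\ge-2\epsilon\mathsf a$. Otherwise $\dot{\mathsf r}\le-(c-2\epsilon)\mathsf r$ throughout.*

*Proof.* Where $\mathsf r\ge\mathsf a$, we have $\dot{\mathsf r}-\dot{\mathsf a}\le(4\epsilon-c)\mathsf r\le0$. The rest is immediate. ∎

**Lemma 12.** *Let $k\in\{1,2\}$ and $\|e^{tA_0}\|\le Ce^{-2bt}$ for $t\ge0$, with $b>0$. Consider*

$$\dot u=\omega+F_0(u,w),\qquad \dot w=A_0w+G_0(u,w),$$

*with $u\in\mathbb R^{n'}\times\mathbb T^n$ and $\|F_0\|_{C^{k+1}},\|G_0\|_{C^{k+1}}\le\epsilon$. For small $\epsilon$ there is an invariant graph $w=\psi(u)$ with $\|\psi\|_{C^k}\le C\epsilon$. The constants do not depend on the constant vector $\omega$. Every curve that solves the system up to $O(e^{-bt})$ converges exponentially to a solution on the graph.*

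*Proof.* The graph is given by the classical Lyapunov–Perron construction; see [9, Chapter VII], [14, Section 6.1] and [20]. The substitution $u\mapsto u-\omega t$ removes $\omega$ and produces a nonautonomous system with the same bounds, which gives the uniformity.

For the last claim, $\tilde w=w-\psi(u)$ satisfies $\dot{\tilde w}=A_0\tilde w+O(\epsilon|\tilde w|)+O(e^{-bt})$, so $\tilde w=O(e^{-bt})$. Hence $u$ solves the reduced equation up to $O(e^{-bt})$, and that equation has Lipschitz constant $C\epsilon<b$. By Grönwall's inequality backward in time, the reduced solution that agrees with $u$ at time $T$ is within $Ce^{-bt}$ of $u(t)$ for $t\le T$. Let $T\to\infty$ along a subsequence. ∎

### B.3 Proof of Proposition 4

*Trapping.* Define

$$\mathcal T=\{\mathcal I\in\mathcal N,\ |U|_\infty\le\sqrt\delta\},\qquad \widehat{\mathcal K}=\{\mathcal I\in\mathcal K,\ |U|_\infty\le\sqrt\delta\}.$$

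Choose $\varsigma$ so that the error of a $\varsigma$-solution is at most $\delta^7$ in the chart $(Z,U)$. By (12), the bound $|U|_\infty\le\sqrt\delta$ persists while $\mathcal I\in\mathcal N'$. Moreover, $\mathcal I$ solves (5) in slow time up to $O(\sqrt\delta)$. For small $\delta$, Lemma 10(i) keeps $\mathcal I$ in $\mathcal N'$, so $|x_\pm\mp e|\le C\delta$.

On $\mathcal K$ the amplitudes are bounded below. Lemma 10(ii), (9) and (Φ3) therefore give the dynamical claims of (iii), with $\varepsilon=2c_*h^q\delta^6$.

*The manifold.* Near $\mathcal K$, write $Z_j=\sqrt{\mathcal I_j}\,e^{i\varphi_j}$. Cut off the perturbation terms in (12) outside a neighborhood of $\widehat{\mathcal K}$. Lemma 12 with $k=2$ and $b=1/6$ gives an invariant graph $U=\psi_1(\mathcal I,\varphi)$ of size $O(\delta)$ in $C^2$.

Take $\delta$ small in terms of $h$. In slow time, the system on this graph has the form (9), together with $\varphi'=\text{const}+O(h)$. The matrix $A$ is stable by (F1). After another cutoff outside a neighborhood of $\mathcal K$, Lemma 12 with $k=1$ gives a graph $y=\psi_2(\theta,\varphi)$ of size $O(h^{1/2})$ in $C^1$.

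Let $\mathcal M_p$ be the part of this graph over $D\times\mathbb T^n$. It lies in $\widehat{\mathcal K}$. On it,

$$\dot\theta=\varepsilon\big(\theta\Phi(\theta)+O(h^{1/2})\big),\qquad \dot\varphi=\omega+O(\delta^6)$$

in $C^1$. By (Φ2) it is forward invariant, and (Φ3) gives the equations in Theorem 1(a).

On $\widehat{\mathcal K}$ we have $|\pi_j(x_\pm)|^2=\delta^2(\mathcal I_j+O(\delta^2))>0$ for $j\ge1$, and $|\pi_0(x_\pm)|$ is close to $1$. So we may take $\Theta_l=|\pi_l|^2/(h\delta^2)$. The eigenvalues $-1$, $J_j\Lambda_j$, $J_j\bar\Lambda_j$ of $V$ are distinct. Every proper invariant subspace thus lies in the kernel of some $\pi_j$, $0\le j\le n$. This proves (i) and (iii).

*The alternative.* For (ii), apply Lemma 11 to

$$\mathsf a=|Z_j|,\qquad \mathsf r=\delta^{-1/2}|U_j|+C_2e^{-t/6},$$

with $c=1/6$, $\epsilon=C\sqrt\delta$, and $C_2$ large enough to absorb the error. There are two cases.

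In the first, $\mathsf a<\mathsf r\le Ce^{-t/8}$ for all $t$, which is the first alternative. In the second, eventually $|U_j|\le\sqrt\delta\,|Z_j|$ and $|Z_j|\ge c'e^{-2\epsilon t}$, which is the second alternative. The error divided by $|Z_j|$ then tends to zero, so in slow time eventually

$$(\log\mathcal I_j)'=\mathcal F_j(\mathcal I)+O(\sqrt\delta).$$

If this holds for all $j$, Lemma 10(ii) shows that the curve enters $\widehat{\mathcal K}$. The last claim of Lemma 12, applied to the two graphs in turn, gives exponential convergence to a solution on the second graph. That solution approaches $\mathcal K$, where the cutoffs are inactive, and by (Φ2) it enters $\mathcal M_p$. ∎

## Appendix C. The mean-field equation

We extend $\mathsf m$ and $v$ to the closed unit ball by their formulas, and put $W=V\mathsf m$. Then

$$D\mathsf m(x)=\beta\operatorname{Cov}(\nu_x)B^\top.\tag{13}$$

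For two trajectories $x,x'$ in the same cap $\mathcal C_\pm$, the identity $\langle x-x',x\rangle=\frac12|x-x'|^2$ gives

$$\Big|\frac{\mathrm d}{\mathrm dt}\log|x-x'|+\tfrac12\langle x+x',W(x)\rangle\Big|\le\operatorname{Lip}\big(W|_{\operatorname{conv}\mathcal C_\pm}\big).\tag{14}$$

The next lemma controls the tokens that linger between the caps.

**Lemma 13.** *Let $\mathcal H_t$ be convex subsets of $\{|x|\le1,\ |x_0|\le\frac12\}$. Suppose that, on $\mathcal H_t$ and for $t\in[s,s']$,*

$$\|Dv-\beta g\,ee^\top\|\le\beta g_*/10$$

*for a function $g\ge g_*>0$. Then the points of the sphere whose trajectories, started at time $s$, remain in $\mathcal H_t$ until time $s'$ have surface measure at most $Ce^{-\beta g_*(s'-s)/2}$.*

*Proof.* The difference $\Delta$ of two such trajectories satisfies $\dot\Delta=\beta\bar g\Delta_0e+\mathcal R$, with $\bar g\ge g_*$ and $|\mathcal R|\le\beta g_*|\Delta|/10$. So the cone $|\Delta_\perp|\le|\Delta_0|$ is invariant, and in it $|\Delta_0|$ grows at rate at least $\beta g_*/2$. Two points on the same meridian with $|x_0|\le\frac12$ start in this cone. Their initial distance is therefore at most $Ce^{-\beta g_*(s'-s)/2}$. Integrate over the meridians. ∎

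### C.1 Proof of Proposition 5

We take $\delta$ so small that $\|V\|\,|x_\pm\mp e|\le\kappa/2$ in Proposition 4(i). The constants in $O(\kappa)$ are absolute.

*Step 1: the clusters contract.* Suppose that $\|V\|\,|x_\pm(t)\mp e|\le\kappa$ and that $X_t(\mathcal B_\pm)$ lies within $2r_\beta$ of $x_\pm(t)$. Let $x\in\operatorname{conv}\mathcal C_\pm$. The score $\langle x,By\rangle$ is at least $\frac12-O(\kappa)$ on the opposite cluster, at most $-\frac12+O(\kappa)$ on the same cluster, and at most $1+\kappa$ anywhere. By the mass bounds in the definition of $\mathcal O_\beta$,

$$\nu_x\big(X_t(\mathcal B_\mp)\big)\ge1-e^{-\beta/2}.\tag{15}$$

Hence $|\mathsf m(x)-x_\mp|\le3r_\beta$. By (13), $\|DW\|\le C\beta(r_\beta^2+e^{-\beta/2})$, which tends to $0$ as $\beta\to\infty$.

In particular $W=\pm e+O(\kappa)$ on $\mathcal C_\pm$, so the caps are forward invariant. By (14), distances within each cap contract at rate at least $1/3$. The centres solve (3) up to $O(r_\beta)\le\varsigma$, for any admissible $p$. Together with Proposition 4(i), this strictly improves both suppositions. They therefore hold for all $t$.

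*Step 2: the remaining mass is absorbed.* After a time $t_1=C\log\beta$, the clusters have diameter at most $\beta^{-10}$. The rest of the mass has relative attention weight at most $e^{-2\beta}$. Up to $O(\beta^{-2})$ in $C^1$ on the ball, $\mathsf m$ is then that of two atoms with masses $\hat p_\pm=\rho_0(\mathcal B_\pm)$:

$$\mathsf m(x)=\frac{x_++x_-}2+\tanh(\beta u)\,\frac{x_--x_+}2,\qquad u=\frac12\langle x,B(x_--x_+)\rangle+\frac1{2\beta}\log\frac{\hat p_-}{\hat p_+}.\tag{16}$$

Here $u=x_0+O(\kappa)$, $\nabla u=e+O(\kappa)$ and $\partial_tu=O(\kappa)$. Also $W=\tanh(\beta u)e+O(\kappa)$. Along trajectories,

$$\dot u=\tanh(\beta u)(1-u^2)+O(\kappa).$$

A trajectory that leaves the slab $|u|\le1/\beta$ thus never returns, and it reaches a cap within time $2$.

Since $\beta|u|\operatorname{sech}^2(\beta u)\le1$, differentiating (16) gives, on the whole ball,

$$Dv=\beta\operatorname{sech}^2(\beta u)\,ee^\top+O(\kappa\beta).\tag{17}$$

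Lemma 13 applies to the slab with $g_*=2/5$. The density at time $t_1$ is at most $e^{C\beta t_1}\|\rho_0\|_\infty$. This proves the first estimate of the proposition.

Let $p_\pm=\lim_{t\to\infty}\rho_t(\mathcal C_\pm)$, which exceeds $1/\beta$. Tokens that are in a cap at time $t/2$ are within $Ce^{-t/6}$ of its centre at time $t$. This gives the $W_2$ estimate. The bound on the error follows because $v[\rho]$ is Lipschitz in $\rho$. ∎

### C.2 Proof of Proposition 6

Here constants may depend on $V$ and $\ell$. The hypothesis on $B$ gives $|\beta\langle x,By\rangle+\beta x_0y_0|\le1$. Let $x_\pm(t)=X_t(\pm e)$ and $r_0=\beta^{-1/2}\log\beta$.

*Step 1: attention from the caps.* Call $\rho_t$ *$r$-anchored* if the closed $r$-balls around $e$ and $-e$ both have mass at least $\beta^{-d}$. Suppose this holds with $r_0\le r\le\beta^{-2/5}$, and let $x\in\operatorname{conv}\mathcal C_\pm$. Since $\mp y_0=1-\frac12|y\pm e|^2$,

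$$\nu_x\big(|y\pm e|>2r\big)\le C\beta^de^{-3\beta r^2/4},$$

which is smaller than any power of $1/\beta$. On the complementary set, $y$ varies by $O(r)$ and $y_0$ by $O(r^2)$. Hence, by (13),

$$W=\pm e+O(r),\qquad \|DW\|\le C\beta r^3\le C\beta^{-1/5}.$$

While anchoring holds, the caps are invariant, and within them

$$\frac{\mathrm d}{\mathrm dt}|x\mp e|\le-\tfrac34|x\mp e|+Cr.\tag{18}$$

By (14) and (18), two trajectories that are in the same cap at time $s$ have nonincreasing distance. For $s\le t\le\log\beta$ they satisfy

$$C^{-1}e^{-(t-s)}\le\frac{|x(t)-x'(t)|}{|x(s)-x'(s)|}\le Ce^{-(t-s)}.\tag{19}$$

*Step 2: anchoring persists.* Define $T_0$ by $e^{-T_0}=C_*r_0$, with $C_*$ a large constant. Suppose the solution is $r_0$-anchored on $[0,t]$, where $t\le T_0$. By (18), $|x_\pm(t)\mp e|\le Cr_0$. By (19), the boundary of $X_t(\mathcal C_\pm)$ is at distance at least $ce^{-t}>Cr_0$ from $x_\pm(t)$.

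Therefore $\pm e=X_t(a)$ for some $a\in\mathcal C_\pm$. The points of $\mathcal C_\pm$ within $r_0/2$ of $a$ have mass at least $cr_0^{d-1}>\beta^{-d}$, and $X_t$ maps them to within $r_0/2$ of $\pm e$. So $\rho_t$ is $r_0/2$-anchored. Since $\rho_0$ is $r_0/2$-anchored and the velocities are bounded, $r_0$-anchoring holds on all of $[0,T_0]$.

For $t\ge T_0$, and as long as Step 1 applies, (19) shows that $\rho_t$ is $r(t)$-anchored with

$$r(t)=Cr_0+\max_\pm|x_\pm(t)\mp e| .$$

By (18), $\dot r\le Cr$. For a small constant $\alpha>0$, it follows that $r(t)\le\beta^{-2/5}$ up to the time $T_1=T_0+2\alpha\log\beta\le\log\beta$.

In particular $(x_+(T_1),x_-(T_1))\in\mathcal T$. By (19), every token that lies in a cap at time $t_*=\alpha\log\beta$ is within $Cr_0\beta^{-\alpha}<r_\beta$ of $x_\pm(T_1)$ at time $T_1$. Each cap carries mass at least $c>1/\beta$. It remains to show that the mass outside the caps at time $t_*$ is less than $e^{-5\beta}$.

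*Step 3: the equator empties.* Put $\vartheta=1/(40\|V\|)$. By (18), the $\vartheta$-balls around $\pm e$ keep a fixed positive mass. As in Step 1, there is a constant $L$ such that $\nu_x(|y\pm e|>2\vartheta)\le\vartheta$ whenever $\pm x_0\ge L/\beta$. At such points $|W\mp e|\le1/10$. Hence $\pm\dot x_0\ge1/2$ for $L/\beta\le\pm x_0\le1/2$. A token outside the slab $|x_0|\le L/\beta$ thus never enters it, and reaches a cap within time $1$.

The slab has initial mass $O(1/\beta)$. By (18), for $t_0\le t\le T_1$ we therefore have

$$W_1\big(\rho_t,\ \hat p_+\delta_e+\hat p_-\delta_{-e}\big)\le Ce^{-t_0/2}+o(1),\qquad \hat p_\pm=\rho_0(\pm x_0>0)\ge c,$$

where $o(1)$ refers to $\beta\to\infty$.

For $x$ in the slab, the density of $\nu_x$ with respect to $\rho_t$ lies between $e^{-2(L+1)}$ and $e^{2(L+1)}$. Consequently

$$\operatorname{Cov}(\nu_x)=g\,ee^\top+O(e^{-t_0/2})+o(1),$$

with $g\ge g_*>0$ and $g_*$ independent of $t_0$ and $\beta$. Since $Ve=-e$ and $B=-ee^\top+O(1/\beta)$, formula (13) verifies the hypothesis of Lemma 13 once $t_0$ is a large constant.

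The density at time $t_0$ is at most $\ell^{-1}e^{C\beta t_0}$. The mass outside the caps at time $t_*$ is therefore at most

$$C\exp\Big(C\beta t_0-\tfrac12g_*\beta\,(\alpha\log\beta-1-t_0)\Big),$$

which is less than $e^{-5\beta}$ for large $\beta$. ∎

### C.3 Proof of Proposition 7

Now $\beta$ is fixed, and $C_\beta$ denotes constants that may depend on it and on the initial datum. Each point of $\mathcal U$ has a neighborhood $\mathcal V$ whose elements lie in $\mathcal O_\beta$ at a common time and have uniformly bounded densities. By Propositions 4(ii) and 5, there is one constant $C_{\mathcal V}$ such that, within $\mathcal V$,

$$\rho_0\in\mathcal E_j\iff\int|\pi_j|\,\mathrm d\rho_t\le C_{\mathcal V}\,e^{-t/8}\quad\text{for all }t\ge0.\tag{20}$$

Thus $\mathcal E_j$ is closed. To show that its interior is empty, take $\rho_0\in\mathcal E_j$. We perturb the solution at a late time $s$ and transport the perturbation back to time $0$.

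Let $\epsilon=e^{-\beta s/50}$, and let $\mathbf v$ be the vector whose $j$-th complex coordinate is $1$ and whose other coordinates vanish. Fix a smooth vector field on the sphere that, in the coordinate $x_\perp=x-x_0e$, equals $\mathbf v$ on $\mathcal C_+$ and $J_j\mathbf v$ on $\mathcal C_-$. Let $\mathsf R_\epsilon$ be its time-$\epsilon$ flow. Let $\tilde\rho_t=(\tilde X_t)_\sharp\rho_0$ be the solution of (2) whose trajectories satisfy $\tilde X_s=\mathsf R_\epsilon\circ X_s$.

*Step 1: $\tilde\rho_0\to\rho_0$ in $\mathcal D$ as $s\to\infty$.* Put $\Delta=\tilde X_t-X_t$ and $\mathsf E(t)=\sup|\Delta|$. Linearization at $x=X_t(a)$ gives

$$\dot\Delta=Dv(x)\Delta+\mathrm P_xV\int\Big(\Delta+\beta\,(y-\mathsf m(x))\,\langle B^\top x,\Delta\rangle\Big)\,\mathrm d\nu_x(y)+O(C_\beta\mathsf E^2),\tag{21}$$

where, under the integral, $\Delta$ is evaluated at the label of $y$.

Formulas (16) and (17) hold after a fixed time $T$. By (17), the symmetric part of $Dv$ is at least $-O(\kappa\beta)$. By (16),

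$$\int|V(y-\mathsf m)|\,\mathrm d\nu_x\le2\operatorname{sech}^2(\beta u)+O(\beta^{-2}),\qquad |B^\top x|\le|u|+O(\kappa).$$

So the integral term in (21) is $O(\kappa\beta)\mathsf E$ for large $\beta$. Since $\kappa$ is small, $\mathsf E$ grows *backward* in time at rate at most $\beta/100$ on $[T,s]$, as long as it is small. On $[0,T]$ we use Grönwall's inequality with a fixed constant. Altogether,

$$\sup_{t\le s}\mathsf E(t)\le C_\beta\,\epsilon\,e^{\beta s/100}=C_\beta\,e^{-\beta s/100}.$$

The divergence of $v[\rho]$ is Lipschitz in $x$ and $\rho$. Liouville's formula along matching trajectories gives

$$\Big|\log\frac{\tilde\rho_0(\tilde X_0(a))}{\rho_0(a)}\Big|\le C_\beta\big(\epsilon+s\,e^{-\beta s/100}\big).$$

As $\tilde X_0$ converges uniformly to the identity and $\rho_0$ is uniformly continuous, the claim follows. In particular $\tilde\rho_0\in\mathcal V$ for large $s$.

*Step 2: $\tilde\rho_0\notin\mathcal E_j$.* Let $\mathcal A_\pm=X_{s/2}^{-1}(\mathcal C_\pm)$. By Proposition 5, the complement of $\mathcal A=\mathcal A_+\cup\mathcal A_-$ has mass at most $C_\beta\epsilon^5$. For $t\ge s$, the sets $X_t(\mathcal A_\pm)$ lie within $C_\beta e^{-t/6}$ of $x_\pm(t)$. Hence $|\pi_j(X_t)|\le C_\beta e^{-t/8}$ on $\mathcal A$.

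We work on the interval $[s,s+L]$, where now $L=16\log(1/\epsilon)$, and redefine $\mathsf E$ as the supremum of $|\Delta|$ over $\mathcal A$. Write $\langle\cdot\rangle_\pm$ for the $\rho_0$-averages over $\mathcal A_\pm$. For $\xi:\mathcal A\to\mathbb C^n$, define

$$(\mathsf M\xi)_i=J_i(1+\mathrm i\omega_i)\langle\xi_i\rangle_\mp-\xi_i\qquad\text{on }\mathcal A_\pm .$$

Under $\dot\xi=\mathsf M\xi$, the vector $\frac12(\langle\xi\rangle_++J\langle\xi\rangle_-)$ rotates isometrically. The vector $\frac12(\langle\xi\rangle_+-J\langle\xi\rangle_-)$ decays at rate $2$, and the fluctuations $\xi-\langle\xi\rangle_\pm$ decay at rate $1$.

Discarding $\mathcal A^c$ changes the velocities by $O(C_\beta\epsilon^5)$. By (15) and the bound on the diameters, for $x\in X_t(\mathcal A_\pm)$ the measure $\nu_x$ is close in total variation to the normalized opposite cluster, and $\beta\int|y-\mathsf m|\,\mathrm d\nu_x$ is small. Also $V$ is within $O(\delta)$ of $J\Lambda$, and $|x_\pm\mp e|\le C\delta$. Thus (21) gives, on $\mathcal A$,

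$$\dot\Delta_\perp=\mathsf M\Delta_\perp+O(\epsilon_1\mathsf E)+O\big(C_\beta(\mathsf E^2+\epsilon^5)\big).$$

Here $\epsilon_1$ is as small as we wish if $\delta$ is small, then $\beta$ is large, and then $s$ is large. Since $|\Delta|\le2|\Delta_\perp|$ on $\mathcal A$, we obtain

$$\mathsf E(t)\le C\epsilon\,e^{C\epsilon_1(t-s)}\le\epsilon^{1/2}\qquad\text{on }[s,s+L].$$

The $j$-th mode satisfies the exact equation

$$\frac{\mathrm d}{\mathrm dt}\pi_j(x)=J_j\Lambda_j\int\pi_j\,\mathrm d\nu_x-\langle x,W(x)\rangle\,\pi_j(x).$$

Subtract these equations for the two solutions. On $\mathcal A$, their coefficients differ by $O(C_\beta(\mathsf E+\epsilon^5))$, and this difference multiplies $\pi_j(X_t)=O(C_\beta e^{-t/8})$. Hence $\xi=\pi_j(\Delta)$ satisfies

$$\dot\xi=\mathsf M_j\xi+O\big(\epsilon_1\sup|\xi|\big)+O\big(C_\beta(\mathsf E\,e^{-t/8}+\epsilon^5)\big),$$

where $\mathsf M_j$ is the $j$-th component of $\mathsf M$. On $[s,s+L]$ the last term is $o(\epsilon)\,e^{-(t-s)/10}$ as $s\to\infty$.

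Since $\pi_j(e)=0$ and $\pi_j(\mathbf v)=1$, at time $s$ we have $\xi=\epsilon$ on $\mathcal A_+$ and $\xi=J_j\epsilon$ on $\mathcal A_-$. Apply Lemma 11, with $c=1/10$, to

$$\mathsf a=\tfrac12\big|\langle\xi\rangle_++J_j\langle\xi\rangle_-\big|,\qquad \mathsf r=\tfrac12\big|\langle\xi\rangle_+-J_j\langle\xi\rangle_-\big|+\max_\pm\sup_{\mathcal A_\pm}\big|\xi-\langle\xi\rangle_\pm\big|+\tfrac\epsilon2e^{-(t-s)/10}.$$

Initially $\mathsf r=\epsilon/2<\epsilon=\mathsf a$, so

$$\mathsf a(s+L)\ge\epsilon\,e^{-C\epsilon_1L}\ge\epsilon^{3/2}.$$

If $\tilde\rho_0$ belonged to $\mathcal E_j$, then (20), applied to both solutions, would give $\mathsf a(s+L)\le C_\beta e^{-L/8}=C_\beta\epsilon^2$. This is impossible for large $s$. Thus $\rho_0$ is a limit of densities outside $\mathcal E_j$, and $\mathcal E_j$ is nowhere dense. ∎
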